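\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\tr}{\mathrm{Tr}}

\title{Strongly Regular Graphs from $p$-ary Bent Functions:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chee, Tan and Zhang [J. Algebraic Combin. 34 (2011), 251--266] proved that, for
certain homogeneous weakly regular $p$-ary bent functions, the preimages of zero, of
the squares and of the non-squares generate strongly regular graphs and an amorphic
association scheme. We give a short self-contained proof, including all the
parameters. A count along the lines through the origin shows that each nontrivial
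eigenvalue is, up to an additive constant, the number of times that $f(x)+\tr(bx)$
falls in a given set. This number can be read off from one Walsh coefficient.
\end{abstract}

\section{Introduction}

Bent functions go back to Rothaus \cite{rothaus} in the Boolean case and to Kumar,
Scholtz and Welch \cite{ksw} in general. Fix an odd prime $p$ and a primitive complex
$p$-th root of unity $\zeta_p$, and write $\tr$ for the trace from $\ef_{p^n}$ to
$\ef_p$. The \textit{Walsh coefficients} of $f:\ef_{p^n}\rightarrow\ef_p$ are
$$\mathcal{W}_f(b):=\sum_{x\in\ef_{p^n}}\zeta_p^{f(x)+\tr(bx)},\qquad b\in\ef_{p^n}.$$
One calls $f$ \textit{bent} if they all have absolute value $p^{n/2}$, and
\textit{weakly regular} if in addition the quotient of any two is a power of $\zeta_p$.

Tan, Pott and Feng \cite{tpf} obtained strongly regular graphs from weakly regular
ternary bent functions. Chee, Tan and Zhang \cite{ctz} extended this to all odd primes,
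as did Feng, Wen, Xiang and Yin \cite{fwxy}. The main result of \cite{ctz}, stated
there as Theorems 1--4, concerns a function $f:\ef_{p^{2k}}\rightarrow\ef_p$ that
satisfies Condition A (recalled in Section 3) and the sets
\begin{equation}\label{sets}
\begin{aligned}
D&=\{x\ne 0 \mid f(x)=0\}, & D_\mathcal{S}&=\{x\ne 0 \mid f(x)\in S\},\\
D_\mathcal{N}&=\{x\ne 0 \mid f(x)\in T\},\qquad & D_\mathcal{S}'&=D\cup D_\mathcal{S}.
\end{aligned}
\end{equation}
Here $S$ consists of the non-zero squares of $\ef_p$ and $T$ of the non-squares. The
result says that all four sets are partial difference sets with explicit parameters,
and that $D,D_\mathcal{S},D_\mathcal{N}$ define an amorphic association scheme.

The proofs in \cite{ctz,fwxy} are group ring computations that depend on $p$ modulo
$4$. Hyun and Lee \cite{hl} later worked with eigenvalues, and replaced the squares by
the $l$-th powers, where $l$ is the degree of homogeneity of $f$. Following
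\c{C}e\c{s}melio\u{g}lu, Meidl and Pirsic \cite{cm,cmp}, Wang and Fu \cite{wf}
recovered these partial difference sets from the theory of vectorial dual-bent
functions. That route requires the signs and the duals of all the multiples $cf$,
$c\in\ef_p^*$.

We replace these computations by one identity. If $X$ is a union of some of
$\{0\},S,T$ and $b\ne0$, then
$$\sum_{x:\,f(x)\in X}\zeta_p^{\tr(bx)}=|\{x \mid f(x)+\tr(bx)\in X\}|-|X|\,p^{2k-1}.$$
Its proof is a short count that does not involve bentness. When $f$ is weakly regular
bent, the right side takes at most two values, and the theorem follows for all four
sets and all odd $p$ at once.

Section 2 fixes notation and states the two textbook facts that we use. Section 3
contains the whole proof, and Section 4 compares it with the earlier ones.

\section{Preliminaries}

Let $G$ be the additive group of $\ef_{p^{2k}}$, $k\ge1$. A subset of $G$ is identified
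with the sum of its elements in the group ring $\mathbb{Z}[G]$, whose identity is
written $1$. For a statement $P$, we let $[P]$ be $1$ if $P$ holds and $0$ otherwise.

A $d$-subset $E$ of $G$ with $0\notin E$ and $-E=E$ is a regular
$(p^{2k},d,\lambda_1,\lambda_2)$ \textit{partial difference set} (PDS) if
\begin{equation}\label{pds}
E^2=(d-\lambda_2)+(\lambda_1-\lambda_2)E+\lambda_2G.
\end{equation}
The \textit{Cayley graph} of $E$ joins $x,y\in G$ when $x-y\in E$. The coefficient of
$x-y$ in $E^2$ counts the common neighbours of $x$ and $y$, so Eq.~(\ref{pds}) says
exactly that this graph is \textit{strongly regular} with the same parameters; see
\cite{ma}. Edgeless and complete graphs are allowed.

Let $E_0=\{0\},E_1,\ldots,E_m$ be a partition of $G$ into non-empty sets with
$-E_i=E_i$. The relations $x-y\in E_i$ form a symmetric \textit{association scheme} of
class $m$ if, for all $i,j$, the number of $z$ with $x-z\in E_i$ and $z-y\in E_j$
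depends only on the part containing $x-y$. Equivalently, every product $E_iE_j$ is a
linear combination of $E_0,\ldots,E_m$. The scheme is \textit{amorphic} if every way of
merging parts among $E_1,\ldots,E_m$ again gives a scheme.

The characters of $G$ are $\chi_b(x)=\zeta_p^{\tr(bx)}$, $b\in G$, and they extend to
ring homomorphisms $\mathbb{Z}[G]\rightarrow\mathbb{C}$. The first fact below comes
from their orthogonality \cite[Chapter 5]{ln}. The second is the irreducibility of
$1+z+\cdots+z^{p-1}$ over $\mathbb{Q}$.

\begin{result}\label{inversion}
We have $\chi_b(G)=0$ for $b\ne0$. If $A,B\in\mathbb{Z}[G]$ and $\chi_b(A)=\chi_b(B)$
for every $b\in G$, then $A=B$.
\end{result}

\begin{result}\label{cyclotomic}
Integers $c_j$ with $\sum_{j\in\ef_p}c_j\zeta_p^j=0$ are all equal.
\end{result}

\section{The proof}

Throughout this section $f$ satisfies the hypothesis of \cite{ctz}.

\medskip\noindent\textbf{Condition A:}
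The function $f:\ef_{p^{2k}}\rightarrow\ef_p$ is even and $f(0)=0$. For some integer
$l$ with $\gcd(l-1,p-1)=1$, some sign $\epsilon=\pm1$ and some function
$f^*:\ef_{p^{2k}}\rightarrow\ef_p$,
$$f(\alpha x)=\alpha^lf(x)\quad\mbox{and}\quad
\mathcal{W}_f(b)=\epsilon p^k\zeta_p^{f^*(b)}
\qquad(\alpha\in\ef_p^*,\ \ x,b\in\ef_{p^{2k}}).$$

Put $w:=\epsilon p^k$, so that $|G|=w^2$. For $X\subseteq\ef_p$ and $b\in G$, define
$$D_X:=f^{-1}(X)\setminus\{0\},\qquad N_b(X):=|\{x\in G \mid f(x)+\tr(bx)\in X\}|.$$
Call $X$ \textit{invariant} if $\alpha^lX=X$ for every $\alpha\in\ef_p^*$.

We need two lemmas. The first is the well-known value distribution of a bent function,
which goes back to Nyberg \cite{nyberg}.

\begin{lemma}\label{values}
For all $b\in G$ and $X\subseteq\ef_p$,
$$N_b(X)=|X|\,\frac{w^2-w}{p}+w\,[f^*(b)\in X].$$
Moreover, $f^*(0)=0$.
\end{lemma}

\begin{proof}
We have $\sum_jN_b(\{j\})\zeta_p^j=\mathcal{W}_f(b)=w\zeta_p^{f^*(b)}$. By Result
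\ref{cyclotomic}, the $p$ integers $N_b(\{j\})-w\,[j=f^*(b)]$ are equal. Their sum is
$w^2-w$, so each is $(w^2-w)/p$. Summing over $j\in X$ gives the formula.

Pairing $x$ with $-x$ shows that $N_0(\{j\})$ is odd exactly when $j=0$. Since the
$p-1\ge2$ numbers $N_0(\{j\})$ with $j\ne f^*(0)$ are equal, $f^*(0)=0$.
\end{proof}

The second lemma is the identity announced in the introduction.

\begin{lemma}\label{lines}
If $X$ is invariant and $b\ne0$, then $\chi_b(f^{-1}(X))=N_b(X)-|X|\,w^2/p$.
\end{lemma}

\begin{proof}
We compare the two sums
$$\chi_b(f^{-1}(X))=\sum_{x\in G}[f(x)\in X]\,\zeta_p^{\tr(bx)},\qquad
N_b(X)=\sum_{x\in G}[f(x)+\tr(bx)\in X].$$
The terms with $\tr(bx)=0$ agree. Every other $x$ is uniquely of the form $\alpha y$
with $\alpha\in\ef_p^*$ and $\tr(by)=1$. Fix such a $y$. By the invariance of $X$, its
non-zero multiples contribute to the two sums, respectively,
\begin{align*}
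\sum_{\alpha\ne0}[\alpha^lf(y)\in X]\,\zeta_p^{\alpha}
&=[f(y)\in X]\sum_{\alpha\ne0}\zeta_p^{\alpha}=-[f(y)\in X],\\
\sum_{\alpha\ne0}[\alpha^lf(y)+\alpha\in X]
&=\sum_{\alpha\ne0}[f(y)+\alpha^{1-l}\in X]=|X|-[f(y)\in X].
\end{align*}
The last equality holds because $\gcd(l-1,p-1)=1$, so that $f(y)+\alpha^{1-l}$ runs
once through $\ef_p\setminus\{f(y)\}$. The contributions differ by $|X|$, and there are
$w^2/p$ choices of $y$.
\end{proof}

The main theorem now follows by comparing characters in the usual way
(cf.\ \cite{ma}).

\begin{theorem}\label{main}
Let $f$ satisfy Condition A, let $X\subseteq\ef_p$ be invariant, and put
$r:=|X|\,p^{k-1}+\epsilon\,[0\in X]$. Then $D_X$ is a regular
$(p^{2k},d,\lambda_1,\lambda_2)$-PDS with
\begin{equation}\label{para}
d=r(p^k-\epsilon),\qquad \lambda_1=r^2-3\epsilon r+\epsilon p^k,\qquad
\lambda_2=r(r-\epsilon).
\end{equation}
\end{theorem}

\begin{proof}
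Since $f$ is even, $-D_X=D_X$. Put $s:=\epsilon r=|X|\,w/p+[0\in X]$. Deleting $0$
from $f^{-1}(X)$ lowers every character value by $[0\in X]$. Hence Lemmas \ref{values}
and \ref{lines} give
\begin{align*}
\chi_0(D_X)&=N_0(X)-[0\in X]=s(w-1),\\
\chi_b(D_X)&=N_b(X)-|X|\,w^2/p-[0\in X]=w\,[f^*(b)\in X]-s\qquad(b\ne0).
\end{align*}
Thus $\chi_b(D_X+s)$ equals $sw$ for $b=0$, and equals $0$ or $w$ otherwise. By Result
\ref{inversion},
$$(D_X+s)(D_X+s-w)=s(s-1)\,G,$$
that is,
$$D_X^2=s(w-s)+(w-2s)D_X+s(s-1)\,G.$$
This is Eq.~(\ref{pds}) with $d=|D_X|=s(w-1)$, $\lambda_1=s^2-3s+w$ and
$\lambda_2=s(s-1)$. Substituting $s=\epsilon r$ and $w=\epsilon p^k$ gives
(\ref{para}).
\end{proof}

The parameters (\ref{para}) are those of \textit{Latin square type} when $\epsilon=1$
and of \textit{negative Latin square type} when $\epsilon=-1$.

\begin{corollary}[{\cite[Theorems 1--3]{ctz}}]\label{four}
Each set in $(\ref{sets})$ is a regular PDS with the parameters $(\ref{para})$, where
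$r$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}\hline
$D_X$ & $D$ & $D_\mathcal{S}$ & $D_\mathcal{N}$ & $D_\mathcal{S}'$\\ \hline\hline
$X$ & $\{0\}$ & $S$ & $T$ & $\{0\}\cup S$\\ \hline
$r$ & $p^{k-1}+\epsilon$ & $\frac12(p^k-p^{k-1})$ & $\frac12(p^k-p^{k-1})$ &
$\frac12(p^k+p^{k-1}+2\epsilon)$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
As $l-1$ is prime to the even number $p-1$, the exponent $l$ is even. So every
$\alpha^l$ is a square, and $\{0\}$, $S$, $T$ and their unions are invariant. Apply
Theorem \ref{main} with $|S|=|T|=(p-1)/2$.
\end{proof}

Because Theorem \ref{main} covers unions, it also yields the association scheme.

\begin{theorem}\label{scheme}
Let $f$ satisfy Condition A, and let $X_1,\ldots,X_m$ be a partition of $\ef_p$ into
invariant sets. Then $\{0\}$ and the non-empty sets among $D_{X_1},\ldots,D_{X_m}$ form
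an amorphic association scheme. In particular, this applies to
$D,D_\mathcal{S},D_\mathcal{N}$, which is \cite[Theorem 4]{ctz}.
\end{theorem}

\begin{proof}
Let $\mathcal{A}$ be the rational span of $1,D_{X_1},\ldots,D_{X_m}$. It contains $G$,
so by Theorem \ref{main} it contains $D_X^2$ whenever $X$ is a union of some of the
$X_i$. For $i\ne j$ it therefore contains
$$2D_{X_i}D_{X_j}=D_{X_i\cup X_j}^2-D_{X_i}^2-D_{X_j}^2.$$
Hence we have a scheme. Merging classes amounts to taking a coarser partition of
$\ef_p$ into invariant sets, and the same argument applies to that partition.
\end{proof}

\begin{remark}
By Corollary \ref{four}, the sets $D,D_\mathcal{S},D_\mathcal{N}$ are non-empty, and
the scheme has class $3$, unless $k=1$ and $\epsilon=-1$. In that case $D$ is empty and
has to be omitted from \cite[Theorem 4]{ctz}. An example is $f(x)=x^{p+1}$ on
$\ef_{p^2}$.
\end{remark}

\section{Newness}

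What we offer as new is the proof. Corollary \ref{four} and its association scheme are
due to \cite{ctz,fwxy}, and the extension to other invariant sets is known from
\cite{hl} and \cite[Theorem 3]{wf}. We do not revisit the computer-based
non-isomorphism results in \cite[Section 4]{ctz}.

The proofs in \cite{ctz} and \cite[Theorem 3.5]{fwxy} start from a multiplication
formula of Pott, Tan, Feng and Ling \cite{ptfl} for the group ring elements
$\sum_j\zeta_p^{jt}f^{-1}(j)$. They then use the products $S^2$, $ST$, $T^2$ in the
group ring of $\ef_p$ together with the quadratic Gauss periods, in two cases according
to $p$ modulo $4$. In \cite{ctz} the association scheme is obtained from a theorem of
van Dam \cite{dam}. Section 3 needs none of these.

The closest and shortest earlier approach that we know is that of Wang and Fu
\cite{wf}, on whose account of \cite{cm,cmp,hl} we rely here. It also computes
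character values, by means of the expansion \cite[Proposition 3]{wf}
$$\chi_b(f^{-1}(j))=\frac1p\sum_{c\in\ef_p^*}\mathcal{W}_{cf}(b)\,\zeta_p^{-cj}
\qquad(b\ne0).$$
To apply this under Condition A, one first shows that every $cf$ is weakly regular bent
with the same sign as $f$. One also shows that its dual is $c^{1-t}f^*$, where
$(l-1)(t-1)\equiv1\pmod{p-1}$, and that $f^*(0)=0$. These facts are quoted from earlier
work in \cite[Remark 1 and Corollary 1]{wf}. It then remains to evaluate a double sum
over $c\in\ef_p^*$ and $j\in X$.

Lemma \ref{lines} makes the expansion, the multiples $cf$ and their duals unnecessary.
The value of $\chi_b$ comes from the single coefficient $\mathcal{W}_f(b)$, and no
relation between different values of $f^*$ is used.

The ingredients of the lemma have precedents. Splitting a character sum along the lines
through the origin is standard in the theory of two-weight codes \cite{ck}. The
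permutation $\alpha\mapsto\alpha^{1-l}$, or its inverse, appears in the earlier proofs,
where it acts on the index $c$ of the multiples $cf$. The step that we have not seen
elsewhere is to apply it to the points of a line, so that the character sum becomes a
count of the values of $f(x)+\tr(bx)$.

\end{document}
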